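\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\one{\mathbf{1}}
\begin{document}
\baselineskip=16pt

\begin{center}{\Large \bf A short proof of Li's extension theorem for vertex operator algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract} Let $\tilde V$ be the twist of a vertex operator algebra $V$ by the operator $\Delta(h,z)$ of a weight one vector $h$ of integral norm $\gamma$. H. Li proved that if the second twist is isomorphic to $V$, then $V\oplus\tilde V$ is a vertex operator algebra for even $\gamma$ and a vertex operator superalgebra for odd $\gamma$. We prove this theorem, under the same hypotheses and for the same vertex operators, by one reordering of a product. The relations needed for the reordering come from conjugating the hypothesis by $e^{zL(-1)}$. We also recover the rationality of the extension by an averaging argument.

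\section{Introduction}

Many vertex operator algebras ([B], [FLM]) are built by adjoining a module to a smaller algebra. A general result of this kind is Theorem 3.9 of [Li1]. It starts from a primary vector $h\in V$ of weight one which generates a Heisenberg algebra of integral level $\gamma$, and whose zero mode is semisimple with integral eigenvalues. Replacing $Y(a,z)$ by $Y(\Delta(h,z)a,z)$ turns $V$ into a new module $\tilde V$. The theorem says that if $\tilde{\tilde V}\simeq V$, then $\bar V=V\oplus\tilde V$ is a vertex operator algebra or superalgebra according to the parity of $\gamma$. It does not assume that $V$ is simple or rational.

The proof in [Li1] uses intertwining operators and results of [FHL] to reduce the theorem to the Jacobi identity for three elements of $\tilde V$. Both sides of that identity are then computed, with the help of six lemmas (Lemmas 3.3--3.8), mostly about the exponential
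\[
E^{-}(h,z)=\exp\Big(\sum_{k\ge1}\frac{h(-k)}{k}z^{k}\Big).
\]
Dong, Li and Mason [DLM] treated a lattice of such vectors in a simple algebra by way of generalized vertex algebras (see also [Li4]). Tuite and Zuevsky [TZ] gave an elementary account for Heisenberg vertex operator algebras. These proofs rest on the same exponential identities, including a formula for $Y(E^{-}(h,z_1)a,z_2)$. There are also abstract existence theorems for simple current extensions ([C], [CKL], [Lin]). They require hypotheses that are absent here, such as composability of intertwining operators, a vertex tensor category, or regularity and unitarity.

Our proof uses neither $E^{-}(h,z)$ nor intertwining operators. The hypothesis $\tilde{\tilde V}\simeq V$ provides an invertible operator $S$ on $\bar V$ which exchanges the two summands and satisfies
\begin{equation}\label{e1.1}
Y(a,z)S=S\,Y(\Delta(h,z)a,z)\quad\mbox{for }a\in V.
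\end{equation}
We put $S(z)=e^{zL(-1)}Se^{-zL(-1)}$ and
\begin{equation}\label{e1.2}
\bar Y(Sa,z)=S(z)\,Y(a,z)\,\Delta(h,-z).
\end{equation}
The point is never to evaluate $S(z)$. The rules for moving it past the other factors are translates of rules for $S$, so they follow from (\ref{e1.1}). Each factor in (\ref{e1.2}) is translation covariant, and so only locality remains to be checked. One calculation does this for all pairs of vectors, and it produces the sign $(-1)^\gamma$.

Several ingredients are not new. The properties of $\Delta(h,z)$ in Section 2 are due to Li ([Li3], [Li1]), and we reprove them. Formula (\ref{e1.2}), with $S(z)$ evaluated as $SE^{-}(h,z)$, is essentially in [Li1, Lemmas 3.4 and 3.5], [DLM] and [TZ], and those papers reorder a product of two such operators in the first half of their proofs. Checking locality in place of the Jacobi identity is the usual method for lattice vertex algebras [K], and it is used for simple currents in [Lin]. Exchange relations of the same shape underlie the smash product construction [Li5]. Our contribution is to take the conjugate $S(z)$ as the definition and to derive its exchange relations by translation. Together with the use of locality, this removes all six lemmas, the reduction through [FHL], and the computation of the iterate $\bar Y(\bar Y(u,z_0)v,z_2)$. Beyond the standard consequences of the axioms, the extension theorem uses only the locality form of those axioms (Proposition 2.1).

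Section 2 contains the preliminaries and Section 3 the proof of the theorem, including the grading restrictions on $\tilde V$. Section 4, which is not needed for the theorem, shows that $\bar V$ is rational when $V$ is.

\section{Locality and the operator $\Delta(h,z)$}

We follow [Li1] for the notions of vertex operator algebra and weak module. We write $Y(a,z)=\sum_n a_nz^{-n-1}$ for the action on any weak module, and $T=L(-1)$. A binomial $(\pm z\pm w)^n$ is expanded in nonnegative powers of its second variable. On a weak module we have $[T,Y(a,z)]=\frac{d}{dz}Y(a,z)$, the Virasoro relations, the commutator formula
\begin{equation}\label{comm}
[a_k,Y(b,w)]=\sum_{i\ge0}\binom{k}{i}w^{k-i}\,Y(a_ib,w),
\end{equation}
and the locality of any two operators $Y(a,z)$ and $Y(b,w)$. We use the following standard form of the axioms ([Li2], [K, Chapter 4]).

\medskip
{\bf Proposition 2.1.} {\it Let $U$ be a superspace with an even vector $\one$ and an even operator $T$ such that $T\one=0$. Let $Y:U\to{\rm Hom}(U,U((z)))$ be a parity preserving linear map such that
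\[
Y(\one,z)={\rm id},\qquad Y(u,z)\one\in u+zU[[z]],\qquad [T,Y(u,z)]=\frac{d}{dz}Y(u,z).
\]
Suppose that for homogeneous $u,v$ there is an $N\ge0$ with
\[
(z-w)^NY(u,z)Y(v,w)=(-1)^{|u||v|}(z-w)^NY(v,w)Y(u,z).
\]
Then the super Jacobi identity holds, $Y(Tu,z)=\frac{d}{dz}Y(u,z)$, and $Y(u,z)v=(-1)^{|u||v|}e^{zT}Y(v,-z)u$.}

\medskip
Fix a vertex operator algebra $(V,Y,\one,\omega)$, an integer $\gamma$ and a vector $h\in V$, and write $h(n)=h_n$. We assume that
\begin{equation}\label{hyp}
L(n)h=\delta_{n,0}h,\qquad h(n)h=\delta_{n,1}\gamma\one\qquad\mbox{for }n\ge0,
\end{equation}
and that $h(0)$ is semisimple on $V$ with integral eigenvalues. By (\ref{comm}), on every weak module
\begin{equation}\label{heis}
[h(m),h(n)]=m\gamma\delta_{m+n,0},\qquad [L(m),h(n)]=-nh(m+n).
\end{equation}
Define
\[
D(x)=\sum_{k\ge1}\frac{(-1)^{k-1}}{k}h(k)x^{-k},\qquad \Delta(x)=\Delta(h,x)=x^{h(0)}e^{D(x)}.
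\]
The modes occurring here commute with each other. For $k>0$ the mode $h(k)$ lowers weights, so $\Delta(x)V\subset V[x,x^{-1}]$. For $k\ge0$ we have $h(k)\omega=kh(k-2)\one=\delta_{k,1}h$. Hence
\begin{equation}\label{values}
\Delta(x)\one=\one,\qquad \Delta(x)h=h+\gamma x^{-1}\one,\qquad
\Delta(x)\omega=\omega+x^{-1}h+\frac{\gamma}{2}x^{-2}\one.
\end{equation}

{\bf Lemma 2.2 ([Li3], [Li1]).} {\it Let $M$ be a weak $V$-module on which $h(0)$ is semisimple with integral eigenvalues, and such that $\Delta(x)M\subset M[x,x^{-1}]$. Then on $M$, for $a\in V$,}
\begin{align}
[T,\Delta(x)]&=-\frac{d}{dx}\Delta(x),\label{DT}\\
\Delta(x)Y(a,w)&=Y(\Delta(x+w)a,w)\Delta(x).\label{DY}
\end{align}

{\bf Proof.} By (\ref{heis}), $[T,h(0)]=0$ and $[T,D(x)]=-x^{-1}h(0)-D'(x)$. This gives (\ref{DT}).

Let $f\mapsto h[f]$ be the linear map on polynomials in $t$ with $h[t^k]=h(k)$. Then $D(x)=h[\log(1+t/x)]$, coefficientwise in $x^{-1}$, and (\ref{comm}) reads $\big[h[f(t)],Y(a,w)\big]=Y(h[f(w+t)]a,w)$. Since
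\[
\log\Big(1+\frac{w+t}{x}\Big)=\log\Big(1+\frac{w}{x}\Big)+\log\Big(1+\frac{t}{x+w}\Big),
\]
we get $[D(x),Y(a,w)]=Y\big((\log(1+w/x)h(0)+D(x+w))a,w\big)$. These are power series in $x^{-1}$ without constant term, so we may exponentiate:
\[
e^{D(x)}Y(a,w)=Y\big((1+w/x)^{h(0)}e^{D(x+w)}a,w\big)e^{D(x)}.
\]
Now multiply by $x^{h(0)}$ and use $x^{h(0)}Y(b,w)=Y(x^{h(0)}b,w)x^{h(0)}$, which comes from the case $k=0$ of (\ref{comm}). This gives (\ref{DY}). $\;\;\Box$

\medskip
Let $\tilde V$ be a copy of the space $V$ on which $a\in V$ acts by $Y(\Delta(z)a,z)$.

\medskip
{\bf Corollary 2.3 ([Li3], [Li1]).} {\it $\tilde V$ is a weak $V$-module satisfying the hypotheses of Lemma 2.2.}

{\bf Proof.} Truncation holds because $\Delta(z)a$ is a Laurent polynomial. The vacuum and $L(-1)$-derivative properties follow from (\ref{values}) and (\ref{DT}). The Jacobi identity of $V$ for $\Delta(z_1)a$ and $\Delta(z_2)b$ has right-hand side
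\[
z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big)Y\big(Y(\Delta(z_1)a,z_0)\Delta(z_2)b,z_2\big).
\]
The delta function lets us replace $\Delta(z_1)$ by $\Delta(z_2+z_0)$. Then (\ref{DY}) turns the inner expression into $\Delta(z_2)Y(a,z_0)b$, which is the Jacobi identity for $\tilde V$. By (\ref{values}), $h(k)$ acts on $\tilde V$ as $h(k)+\gamma\delta_{k,0}$ acts on $V$, and the last assertion follows. $\;\;\Box$

\section{Extension of $V$ by $\tilde V$}

Twisting once more gives the weak module $\tilde{\tilde V}$, on which $a$ acts by $Y(\Delta(z)^2a,z)$. {\bf For the rest of the paper we suppose that there is a $V$-module isomorphism $\pi_0:V\to\tilde{\tilde V}$, and we fix one.}

Let $\psi:\tilde V\to V$ be the identity map of the underlying space. Let $\phi:V\to\tilde V$ be $\pi_0$ followed by the identity map $\tilde{\tilde V}\to\tilde V$. By construction
\[
\psi Y(a,z)=Y(\Delta(z)a,z)\psi,\qquad \phi Y(a,z)=Y(\Delta(z)a,z)\phi.
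\]
Lemma 2.2 applies to the weak module $\bar V=V\oplus\tilde V$. Define an invertible operator $S$ on $\bar V$ by
\[
S|_V=\psi^{-1},\qquad S|_{\tilde V}=(-1)^\gamma\phi^{-1}.
\]
(The sign serves only to match the normalization in [Li1].) Then $S$ exchanges $V$ and $\tilde V$, and
\begin{equation}\label{YS}
Y(a,z)S=S\,Y(\Delta(z)a,z)\quad\mbox{for }a\in V.
\end{equation}
Taking $a=h$ and $a=\omega$ and using (\ref{values}), we find
\begin{equation}\label{modes}
h(n)S=S\big(h(n)+\gamma\delta_{n,0}\big),\qquad
L(n)S=S\Big(L(n)+h(n)+\frac{\gamma}{2}\delta_{n,0}\Big).
\end{equation}
The first of these gives
\begin{equation}\label{DS}
\Delta(x)S=x^\gamma S\Delta(x).
\end{equation}
Set
\[
S(z)=e^{zT}Se^{-zT}\in({\rm End}\,\bar V)[[z]].
\]

{\bf Lemma 3.1.} {\it For $a\in V$ the following relations hold on $\bar V$:}
\begin{align}
Y(a,z)S(w)&=S(w)\,Y(\Delta(z-w)a,z),\label{R1}\\
\Delta(x)S(w)&=(x+w)^\gamma S(w)\Delta(x),\label{R2}\\
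S(z)S(w)&=S(w)S(z).\label{R3}
\end{align}

{\bf Proof.} By Taylor's formula, $e^{wT}Y(b,z-w)e^{-wT}=Y(b,z)$ for $b\in V$. In the same way (\ref{DT}) gives $e^{wT}\Delta(x+w)e^{-wT}=\Delta(x)$. So (\ref{R1}) is (\ref{YS}) at $z-w$, conjugated by $e^{wT}$, and (\ref{R2}) is (\ref{DS}) at $x+w$, conjugated by $e^{wT}$.

By (\ref{heis}) and (\ref{modes}), the operators $S,h(-1),h(-2),\dots$ generate a commutative algebra. It is stable under ${\rm ad}\,T$, since $[T,S]=Sh(-1)$ and $[T,h(-k)]=kh(-k-1)$. It therefore contains all coefficients of $S(z)=e^{z\,{\rm ad}\,T}S$, which proves (\ref{R3}). $\;\;\Box$

\medskip
Let $V$ be even, and give $\tilde V=SV$ the parity of $\gamma$. Define a linear map $\bar Y$ on $\bar V$ by
\begin{equation}\label{def}
\bar Y(S^ma,z)=S(z)^m\,Y(a,z)\,\Delta(-z)^m\qquad\mbox{for }a\in V,\ m\in\{0,1\}.
\end{equation}
For $m=0$ this is the action of $V$ on $\bar V$. The following is Theorem 3.9 of [Li1], where the formulas (\ref{Li}) are the definition of $\bar Y$.

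\medskip
{\bf Theorem 3.2.} {\it Let $V$ be a vertex operator algebra and let $h\in V$ satisfy (\ref{hyp}) with $\gamma\in\Z$. Assume that $h(0)$ is semisimple on $V$ with integral eigenvalues and that $\tilde{\tilde V}\simeq V$. Then $(V\oplus\tilde V,\bar Y,\one,\omega)$ is a vertex operator algebra if $\gamma$ is even, and a vertex operator superalgebra with odd part $\tilde V$ if $\gamma$ is odd. For $a\in V$ and $u,v\in\tilde V$,}
\begin{equation}\label{Li}
\bar Y(u,z)a=e^{zT}Y(a,-z)u,\qquad \bar Y(u,z)v=\phi^{-1}\bar Y(\Delta(z)u,z)\psi(v).
\end{equation}

{\bf Proof.} We apply Proposition 2.1. Each of the three operators $S(z)$, $Y(a,z)$, $\Delta(-z)$ maps $\bar V$ to $\bar V((z))$ and satisfies $[T,\,\cdot\,]=d/dz$. Hence so does (\ref{def}). The map $\bar Y$ preserves parity, $\bar Y(\one,z)={\rm id}$, and
\[
\bar Y(S^ma,z)\one=S(z)^me^{zT}a=e^{zT}S^ma.
\]

{\it Locality.} Let $u=S^ma$ and $v=S^nb$ with $a,b\in V$ and $m,n\in\{0,1\}$. We use (\ref{R2}), and then (\ref{R1}) and (\ref{DY}). Applied to any vector, the calculation takes place in $\bar V((z))((w))$:
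\begin{align*}
\bar Y(u,z)\bar Y(v,w)
&=(-z+w)^{mn\gamma}\,S(z)^m\;Y(a,z)S(w)^n\;\Delta(-z)^mY(b,w)\;\Delta(-w)^n\\
&=(-z+w)^{mn\gamma}\,P\;Y(\Delta(z-w)^na,z)\,Y(\Delta(-z+w)^mb,w)\;Q,
\end{align*}
where $P=S(z)^mS(w)^n$ and $Q=\Delta(-z)^m\Delta(-w)^n$. The two factors of $P$ commute by (\ref{R3}), and the two factors of $Q$ commute as well. So the product in the opposite order has the same $P$ and $Q$. Write $\Delta(x)^na=\sum_ix^ia^{(i)}$ and $\Delta(x)^mb=\sum_jx^jb^{(j)}$, which are finite sums. For large $N$ we obtain
\begin{align*}
&(z-w)^N\big(\bar Y(u,z)\bar Y(v,w)-(-1)^{mn\gamma}\bar Y(v,w)\bar Y(u,z)\big)\\
&\qquad=\sum_{i,j}(-1)^{j+mn\gamma}\,P\,(z-w)^{N+i+j+mn\gamma}\,\big[Y(a^{(i)},z),Y(b^{(j)},w)\big]\,Q.
\end{align*}
For large $N$ every term vanishes, because $\bar V$ is a weak $V$-module. Since $(-1)^{mn\gamma}=(-1)^{|u||v|}$, this is locality. Thus the super Jacobi identity and the $L(-1)$-derivative property hold. The Virasoro relations hold because $\bar Y(\omega,z)$ is the action of $\omega$ on a weak module.

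{\it The grading.} The space $V$ has a basis of common eigenvectors of $L(0)$ and $h(0)$. Let $a$ be one of them, with eigenvalues $k$ and $q$. By (\ref{modes}), $Sa$ has weight $r=k+q+\gamma/2\in\gamma/2+\Z$, and the nonzero vector $S^2a\in V$ has weight $k'=k+2q+2\gamma$. Thus $k+k'=2r+\gamma$. If $k_0$ is a lower bound for the weights of $V$, then $r\ge k_0-\gamma/2$ and $k\le 2r+\gamma-k_0$. So the weights of $\tilde V$ are bounded below and its weight spaces are finite-dimensional.

{\it The formulas (\ref{Li}).} The first is skew-symmetry. For the second, let $u=Sa$ and $v=Sb$ with $a,b\in V$, so that $b=\psi(v)$. Move $S$ to the left in (\ref{def}) using (\ref{DS}), (\ref{YS}) and (\ref{R3}), and then use (\ref{DS}) once more:
\[
\bar Y(Sa,z)Sb=(-z)^\gamma S\,\bar Y(S\Delta(z)a,z)b=(-1)^\gamma S\,\bar Y(\Delta(z)u,z)b.
\]
Finally, $(-1)^\gamma S=\phi^{-1}$ on $\tilde V$. $\;\;\Box$

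\section{Rationality of the extension}

A vertex operator algebra is {\em rational} if its lower truncated $\Z$-graded weak modules are completely reducible. For $\bar V$ with odd $\gamma$ we use gradings by $\frac12\Z$. The rationality of $\bar V$ is the first assertion of [Li1, Theorem 3.19]; see also [DLM] and [Y]. We obtain it from Maschke's argument, in the form familiar from strongly graded rings. We do not revisit the classification of irreducible $\bar V$-modules in [Li1].

For a subset $G$ of a weak $\bar V$-module and a subspace $A\subset\bar V$, let $A\cdot G$ be the span of the vectors $u_ng$ with $u\in A$, $n\in\Z$, $g\in G$. We use two standard consequences of the Jacobi identity, valid also for superalgebras. The vector $(u_iv)_jg$ is a linear combination of vectors $u_kv_lg$ and $v_lu_kg$ (the iterate formula). The vector $u_kv_lg$ is a linear combination of vectors $(u_iv)_jg$ (weak associativity; see [LL, Proposition 4.5.7]).

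\medskip
{\bf Lemma 4.1.} {\it For any vector $g$ of a weak $\bar V$-module, $g\in\tilde V\cdot(\tilde V\cdot g)\subset V\cdot g$.}

{\bf Proof.} By (\ref{def}) and (\ref{DS}), $\bar Y(S\one,z)S^{-1}\one=(-z)^{-\gamma}S(z)S^{-1}\one$, whose lowest coefficient is $\pm\one$. So $\one=u_iv$ for some $u,v\in\tilde V$, and the iterate formula applies to $g=(u_iv)_{-1}g$. The inclusion follows from weak associativity, since $\tilde V\cdot\tilde V\subset V$. $\;\;\Box$

\medskip
{\bf Theorem 4.2.} {\it In the situation of Theorem 3.2, if $V$ is rational then so is $\bar V$.}

{\bf Proof.} Let $M$ be a lower truncated graded weak $\bar V$-module and $W$ a graded submodule. It suffices to find a degree preserving $\bar V$-linear projection of $M$ onto $W$. As a $V$-module, $M$ is the sum of its parts of integral and nonintegral degree, so it is completely reducible. Hence there is a degree preserving $V$-linear projection $p$ of $M$ onto $W$.

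Let $G\subset M\oplus M$ be the graph of $p$, and put $G'=\tilde V\cdot G$. By the commutator formula $G'$ is a graded $V$-submodule, and by Lemma 4.1 we have $\tilde V\cdot G'\subset G$. If $(0,y)\in G'$, it follows that $\tilde V\cdot y=0$, so $y=0$ by Lemma 4.1. The same lemma gives $\tilde V\cdot M=M$ and $\tilde V\cdot W=W$. Therefore $G'$ is the graph of a degree preserving $V$-linear map $p':M\to M$, and
\[
p'u_n=u_np,\qquad pu_n=u_np'\qquad\mbox{for }u\in\tilde V,\ n\in\Z.
\]
The first relation shows that $p'$ maps $M=\tilde V\cdot M$ into $W$ and is the identity on $W=\tilde V\cdot W$. The two relations together show that $\frac12(p+p')$ is $\bar V$-linear. It is the required projection. $\;\;\Box$

\end{document}
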